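\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Quasistatic contact of curved elastic bodies with arbitrarily large Coulomb friction}
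\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74M10, 74M15, 35Q74, 49J40}

\begin{document}

\begin{abstract}
We prove the existence of quasistatic evolutions for a plane isotropic elastic body in unilateral contact with a rigid obstacle, under the local Coulomb law and with no bound on the friction coefficient or on the loads. The contact boundary is an arbitrary smooth arc. The obstacle is any element of an open and dense set of smooth profiles; if the data are analytic, every analytic obstacle is allowed. The evolutions may jump, and are obtained as limits of the usual incremental scheme after a reparametrization of time. The proof combines a bound on the vanishing order of the pressure, a local estimate of the total slip, and a rigidity property of motions without dissipation.
\end{abstract}

\maketitle

\section{Introduction}

The mathematical study of elastic contact with dry friction goes back to Duvaut and Lions~\cite{DL}. A linearly elastic body is in equilibrium under slowly varying loads, and a part~$\Gamma_C$ of its boundary may touch a rigid obstacle. In the plane, let $g$ be the gap, $w$ the tangential displacement, $p$ the pressure, and $q$ the tangential traction. The conditions on~$\Gamma_C$ are
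\begin{equation}\label{intro1}
g\ge0\,,\qquad p\ge 0\,,\qquad pg=0\,,\qquad |q|\le\mu p\,,\qquad q\dot w=-\mu p|\dot w|\,,
\end{equation}
where $\mu>0$ is the \emph{friction coefficient}. The problem is rate-independent, but its dissipation depends on the unknown pressure, which the energy controls only in~$H^{-1/2}$.

Replacing $\dot w$ with an increment gives the \emph{incremental problem}. It was solved for small~$\mu$ in~\cite{EJ,NJH}, and for every~$\mu$ in plane isotropic elasticity by Ballard and Iurlano~\cite{BI2}. For the evolution problem, existence was proved for small~$\mu$ by Andersson~\cite{And} and by Rocca and Cocu~\cite{RC}. The closest result to ours is~\cite{BI3}. It gives absolutely continuous solutions for general plane bodies when $\mu$ is below a threshold determined by the geometry and by the elastic moduli. Some threshold is to be expected for continuous solutions, since large friction can force jumps already with two degrees of freedom~\cite{BI3,Kla,MMG}. To our knowledge, the existence of evolutions of a continuum for arbitrary~$\mu$, a question left aside in~\cite{BI2}, has remained open. The obstruction is compactness in time. The usual estimate of $\dot u$ fails for large~$\mu$, and the dissipation $\int\mu p|\dot w|$ degenerates where the pressure is small.

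In this paper we remove the restriction on~$\mu$ for plane bodies whose contact boundary is an arbitrary smooth arc. Theorems~\ref{t.main} and~\ref{t.generic} give a global evolution, for every smooth $\mu>0$ and every admissible initial state, in each of the following cases:
\begin{itemize}
\item the obstacle belongs to a residual subset of~$C^\infty$ (an open and dense one, once bounds on~$\mu$ and on the initial state are fixed);
\item the boundary, the loads, and the obstacle are analytic near~$\Gamma_C$.
\end{itemize}
The solutions are right-continuous and have left limits in the energy space. Near all but finitely many points of the support of the pressure, the slip rate is a measure, and Coulomb's law holds almost everywhere with respect to it. Every jump solves the incremental problem at frozen load. We do not prove that the variation in the energy norm is finite, so our class of solutions is larger than that of~\cite{BI3}. The remaining, non-generic smooth obstacles are not covered.

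The setting is described in Section~\ref{s.setting}. In Section~\ref{s.estimates} we show, by an inequality for divided differences of Pick--Loewner type, that the pressure lives on finitely many intervals and vanishes there to finite order. For the scalar Signorini problem with analytic data, finiteness of the number of intervals is due to Lewy~\cite{Lew}. We then bound locally the length of the discrete trajectories (Proposition~\ref{p.length}). As in the length estimates for damage and phase field fracture~\cite{Alm,KRZ}, lower order terms are absorbed by interpolation with the dissipation. Here the leading term comes from the convexity or concavity of~$w$ on slip zones. In Section~\ref{s.evolution} we prove that the body cannot move at fixed load without dissipating. This allows a reparametrization of time in the spirit of~\cite{EM}, and the passage to the limit.

\section{Notation and setting of the problem}\label{s.setting}

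We identify $\R^2$ with~$\mathbb{C}$. Let $\Omega$ be a bounded Lipschitz domain, let $\Gamma_D\subset\partial\Omega$ have positive length, and let $\Gamma_C\subset\partial\Omega$ be a compact arc, at positive distance from~$\Gamma_D$, near which $\partial\Omega$ is of class~$C^\infty$. On $V:=\{u\in H^1(\Omega;\R^2): u=0\text{ on }\Gamma_D\}$ we consider the elastic bilinear form~$a$, with bounded, symmetric, and uniformly positive definite moduli, and the norm $\|u\|:=a(u,u)^{1/2}$. Near~$\Gamma_C$ the material is homogeneous and isotropic, with Lam\'e coefficients $\lambda$ and~$G$. We set
\[
\beta:=\frac{G}{\lambda+2G}\in(0,1)\,,\qquad \kappa:=\frac{1+\beta}{1-\beta}\,,
\]
and choose the unit of stress so that $4G=\kappa+1$.

Let $I:=[-1,1]$. We fix a conformal map $\omega$ of the upper half-plane onto a thin, smooth, simply connected part of~$\Omega$ that contains all points of~$\Omega$ close to~$\Gamma_C$, with $\omega(I)=\Gamma_C$. Near~$I$ the map is smooth up to the real axis (analytic, if $\partial\Omega$ is), and $\omega'=|\omega'|e^{\ii\varphi}\neq0$. Traces are regarded as functions of the real variable~$x$ through~$\omega$, and a prime denotes $\partial_x$. We write
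\[
u=e^{\ii\varphi}(w+\ii v)\,,\qquad g:=v-\psi\,,\qquad k:=\varphi'\,.
\]
Thus $w$ and $v$ are the tangential and inward normal displacements, and $\psi\in C^\infty(I)$ describes the obstacle. The friction coefficient is any positive $\mu\in C^\infty(I)$.

The load is $\ell\in W^{1,1}(0,T;V')$, and the energy is $\E(t,u):=\frac12\|u\|^2-\langle\ell(t),u\rangle$. Let $u_\ell(t)$ minimize $\E(t,\cdot)$ on~$V$. We assume that the traces of $u_\ell(t)$ on a fixed neighborhood of~$I$ are bounded in every~$C^n$, uniformly in~$t$. By elliptic regularity, this holds if the applied forces are smooth near~$\Gamma_C$, uniformly in~$t$. We say that \emph{the data are analytic} if $\partial\Omega$ is analytic near~$\Gamma_C$, $\psi$ is analytic near~$I$, and these traces extend to uniformly bounded holomorphic functions on a fixed complex neighborhood of~$I$.

\begin{definition}
A pair $X=(t,u)\in[0,T]\times V$ is an \emph{equilibrium} if there are $q,p\in H^{-1/2}(\R)$, supported in~$I$, such that
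\begin{equation}\label{e.eq}
a(u,\tilde u)=\langle\ell(t),\tilde u\rangle+\langle q,\tilde w\rangle+\langle p,\tilde v\rangle\qquad\text{for every }\tilde u\in V\,.
\end{equation}
It is an \emph{admissible state} if, moreover, $p,q\in L^\rho$ for some $\rho>1$, and $g\ge0$, $pg=0$, $|q|\le\mu p$ a.e.\ in~$I$. The set of admissible states with $\|u\|\le M$ is denoted by~$\A_M$.
\end{definition}

Quantities attached to a state inherit its indices and accents. We put $\tau:=e^{\ii\varphi}(q+\ii p)$ and $\sigma^\pm:=\mu p\pm q$. For admissible states $\sigma^\pm\ge0$, and Coulomb's law says that $\sigma^\pm=0$ where $\pm\dot w>0$.

\begin{definition}\label{d.evolution}
Let $(0,u_0)$ be admissible. A map $X=(t,u)\colon[0,S]\to[0,T]\times V$ is a \emph{parametrized quasistatic evolution} starting from~$u_0$ if the following hold.
\begin{itemize}
\item[$(a)$] \emph{Time regularity}: $t$ is Lipschitz, non-decreasing, and onto; $u$ is right-continuous and has left limits; $u(0)=u_0$.
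\item[$(b)$] \emph{Equilibrium and contact}: $X(s)$ is admissible for every~$s$.
\item[$(c)$] \emph{Coulomb's law}: there is an open set $\OO\subset(0,S)\times(-1,1)$ that contains all but finitely many points of $\{s\}\times\supp p(s)$ for every $s\in(0,S)$, such that $\partial_sw$ is a Radon measure in~$\OO$ and
\begin{equation}\label{e.coulomb}
\lim_{h\to0}\frac1h\int_{x-h}^{x+h}\sigma^\pm(s,y)\di y=0\qquad\text{for $(\partial_sw)_\pm$-a.e.\ }(s,x)\in\OO\,.
\end{equation}
\item[$(d)$] \emph{Jumps}: for every $s\in(0,S]$, the function $z:=w(s)-w(s-)$ satisfies $q(s)z=-\mu p(s)|z|$ a.e.\ in~$I$.
\item[$(e)$] \emph{Energy inequality}: with $\mathsf u(\theta):=u(\max t^{-1}(\theta))$, for all $s_1\le s_2$
\[
\E(X(s_2))\le\E(X(s_1))-\int_{t(s_1)}^{t(s_2)}\langle\dot\ell(\theta),\mathsf u(\theta)\rangle\di\theta\,.
\]
\end{itemize}
\end{definition}

\begin{remark}
The function $\mathsf u$ is the evolution in physical time, and its jumps are resolved on the intervals where $t$ is constant. On every interval where $u$ is absolutely continuous, the classical law $q\,\partial_sw=-\mu p|\partial_sw|$ holds a.e. This follows from~\eqref{e.coulomb} in~$\OO$, while $p=q=0$ a.e.\ outside~$\OO$.
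\end{remark}

We shall use the operators
\[
Hf(x):=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{x-y}\di y\,,\qquad Lf(x):=\frac1\pi\int f(y)\log\frac4{|x-y|}\di y\,,\qquad\Theta[f](x):=\frac1\pi\int\frac{f(y)}{(x-y)^2}\di y\,.
\]
Recall that $H^2=-1$, that the commutator of~$H$ with a smooth (analytic) function has a smooth (analytic) kernel, and that $\langle f,Lf\rangle^{1/2}$ is equivalent to the $H^{-1/2}$ norm for $f$ supported in~$I$. We use $\Theta[f]\in[0,+\infty]$ only for $f\ge0$ supported in~$I$. It is jointly lower semicontinuous in~$x$ and, for the weak topology, in~$f$. Off the support of~$f$ we have $(Hf)'=-\Theta[f]$.

The first lemma is the form taken on a curved boundary by the classical half-plane relations.

\begin{lemma}\label{l.rep}
On a fixed open interval $I_0\supset I$, every equilibrium satisfies
\begin{equation}\label{e.rep}
u'=-H\tau+\ii\beta\tau+r\,,
\end{equation}
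where, for every $n$ and for any two equilibria at the same time,
\begin{equation}\label{e.rem}
\|r\|_{C^n}\le C_n(1+\|u\|)\,,\qquad\|r-\bar r\|_{C^n}\le C_n\|u-\bar u\|\,.
\end{equation}
For analytic data, $r$ is holomorphic and bounded by $C(1+\|u\|)$ on a fixed complex neighborhood of~$I$.
\end{lemma}

\begin{proof}
Near $\Gamma_C$, the field $U:=u-u_\ell(t)$ solves the homogeneous Lam\'e system with traction~$\tau$. By the Kolosov--Muskhelishvili formulas~\cite{Mus}, there are holomorphic $\phi_1,\phi_2$ such that $2GU=\kappa\phi_1-z\overline{\phi_1'}-\overline{\phi_2}$ and the trace of $f:=\phi_1+z\overline{\phi_1'}+\overline{\phi_2}$ satisfies $f'=\ii\tau$. Since $2GU+f=(1+\kappa)\phi_1$ and $\kappa f-2GU=(1+\kappa)(z\overline{\phi_1'}+\overline{\phi_2})$, we consider
\[
A:=U'+\ii(1-\beta)\tau\,,\qquad B:=\ii(1+\beta)\tau-U'\,.
\]
Then $A$ is the distributional boundary value of a function holomorphic above the real axis, and $\overline B$ is a combination of such boundary values with smooth coefficients. In the analytic case the coefficients extend holomorphically.

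Let $\chi$ be a cut-off equal to~$1$ near~$\overline{I_0}$. For such a boundary value~$F$, the function $H(\chi F)+\ii F$ extends holomorphically to both sides of~$I_0$, and hence across it. Therefore $H(\chi A)+\ii A$ and $H(\chi B)-\ii B$ are smooth (analytic) on~$I_0$, with bounds linear in~$\|U\|$. Their sum is $2\ii(U'+H\tau-\ii\beta\tau)$.
\end{proof}

From now on $r$ denotes any \emph{remainder}, that is, any function satisfying~\eqref{e.rem}. Integrating~\eqref{e.rep}, or multiplying it by~$e^{-\ii\varphi}$, we obtain
\begin{gather}
u(x)=\int\Gamma(x-y)\tau(y)\di y+r\,,\qquad\Gamma(s):=-\tfrac1\pi\log|s|+\ii\beta\mathbf 1_{\{s>0\}}\,,\label{e.kernel}\\
w'=-Hq-\beta p+kv+r\,,\qquad v'=-Hp+\beta q-kw+r\,.\label{e.frame}
\end{gather}
These remainders do not involve $\psi$ or~$\mu$, and they are analytic if the data are. If $p,q\in L^\rho$ with $\rho>1$, the trace of~$u$ belongs to $W^{1,\rho}$ near~$I$, and is therefore continuous.

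A distribution $f$ has the \emph{jet} $P$ of order~$d$ at~$e$ if $P$ is a polynomial of degree at most~$d$ and $h^{-d}(f-P)(e+h\,\cdot)\to0$ in distributions as $h\downarrow0$. Given \emph{nodes} $x_1,\dots,x_n\in I$, possibly repeated, we set
\[
\Pi(y):=\prod_{j=1}^n(y-x_j)^2\,,\qquad\Lambda f:=f[x_1,x_1,\dots,x_n,x_n]\,.
\]
The divided difference $\Lambda f$ is the sum of the formal residues of $f/\Pi$ at the nodes. It involves only the jet of order $2\nu-1$ at each node of multiplicity~$\nu$. For smooth real~$f$ it equals $f^{(2n-1)}(\xi)/(2n-1)!$ for some $\xi$ in the convex hull of the nodes.

\begin{lemma}\label{l.pick}
For every $M$ there are constants $K_n=K_n(M)$, independent of $\psi$ and of $\mu\le M$, with the following property. If $X$ is an equilibrium with $\|u\|\le M$, $p\in L^1$, $|q|\le\mu p$, and $\int p/\Pi<\infty$, then $v'$ has the required jets at the nodes and
\begin{equation}\label{e.pick}
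\Lambda v'\ge\frac1{2\pi}\int\frac p\Pi\di y-K_n\,.
\end{equation}
If the data are analytic, one can take $K_n\le C^n$.
\end{lemma}

\begin{proof}
Let $e$ be a node of multiplicity~$\nu$. Test in~$x$ the kernels $(e+hx-y)^{-1}$ and $\Gamma(e+hx-y)$ against a fixed test function. The results differ from their Taylor expansions of order $2\nu-1$ in~$h$ by at most
\[
Ch^{2\nu-1}|y-e|^{-2\nu}\min\{1,h/|y-e|\}\,.
\]
By dominated convergence, $Hp$ and $u$ have jets of order $2\nu-1$ at~$e$, obtained by differentiating under the integral sign. The jet of~$q$ is zero. Since $\Lambda[(y-\cdot)^{-1}]=1/\Pi(y)$, we get from~\eqref{e.frame}
\begin{equation}\label{e.pick2}
\Lambda v'=\frac1\pi\int\frac p\Pi\di y-\re\Lambda(\tilde ku)+\Lambda r\,,\qquad\tilde k:=ke^{-\ii\varphi}\,.
\end{equation}
The kernel $\Gamma(s)$ is a linear combination of~$1$ and of the two functions
\[
\log(s\pm\ii0)=\log(s\pm\ii\eta)\mp\ii\int_0^\eta\frac{\mathrm d\theta}{s\pm\ii\theta}\,,\qquad0<\eta<1\,.
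\]
For $\zeta=y\mp\ii\theta$, the Leibniz rule for divided differences gives $|\Lambda[\tilde k/(\cdot-\zeta)]|\le C_n/|\Pi(\zeta)|\le C_n/\Pi(y)$. Hence, by~\eqref{e.kernel},
\begin{equation}\label{e.pick3}
|\Lambda(\tilde ku)|\le C_n\eta\int\frac p\Pi\di y+C_{n,\eta}\,,
\end{equation}
where we used $|\tau|\le(1+M)p$ and $\int p\le C\|p\|_{H^{-1/2}}\le C$. For small~$\eta$, \eqref{e.pick2} and~\eqref{e.pick3} give~\eqref{e.pick}.

For analytic data and small~$\eta$, we write instead
\[
\frac{\tilde k(x)}{x-\zeta}=\frac{\tilde k(\zeta)}{x-\zeta}+\frac{\tilde k(x)-\tilde k(\zeta)}{x-\zeta}\,.
\]
The last term is holomorphic and bounded near~$I$. By Cauchy's estimates, \eqref{e.pick3} holds with $C$ in place of~$C_n$ and $C_\eta^n$ in place of~$C_{n,\eta}$, and $|\Lambda r|\le C^n$. So $\eta$ can be chosen independently of~$n$.
\end{proof}

In particular, the case $n=1$ reads
\begin{equation}\label{e.convex}
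g''\ge\tfrac12\Theta[p]-K_1-\psi''\qquad\text{in }I\setminus\supp p\,.
\end{equation}
On a half-plane, this convexity of the gap is used in~\cite{BI1}. The obstacles we consider in the non-analytic case are those in
\begin{equation}\label{e.G}
\G_M:=\big\{\psi\in C^\infty(I):\text{ for every $x\in I$ there is $n\ge1$ with }\psi^{(2n)}(x)<-(2n-1)!\,K_n(M)\big\}\,.
\end{equation}

\section{Incremental algorithm and a priori estimates}\label{s.estimates}

Let $X_0=(0,u_0)$ be admissible. For $N\in\mathbb N$ and $j=1,\dots,N$ we set $t_j:=jT/N$ and choose any admissible state $X_j=(t_j,u_j)$ such that
\begin{equation}\label{e.scheme}
q_jz_j=-\mu p_j|z_j|\quad\text{a.e.\ in }I\,,\qquad\text{where }z_j:=w_j-w_{j-1}\,.
\end{equation}
Before showing that this is possible, we prove compactness in space. Constants may depend on the data and on $M\ge\max\mu$.

\begin{lemma}\label{l.compact}
Let $X$ be an equilibrium with $\|u\|\le M$ whose tractions are measures with $|q|\le\mu p$.
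\begin{itemize}
\item[$(a)$] If $p$ is integrable to a power larger than one and vanishes a.e.\ on $\{g>0\}$, then $g_+$ is $C$-Lipschitz on~$I$.
\item[$(b)$] If $g$ is $C$-Lipschitz on~$I$, then $\|p\|_{L^\rho}\le C'$, where $\rho>1$ depends only on $\beta$ and~$\mu$.
\item[$(c)$] The set $\A_M$ is compact in $[0,T]\times V$. Convergence in~$\A_M$ implies uniform convergence of the traces on~$I$ and weak $L^\rho$ convergence of the tractions.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ On a component of $\{g>0\}$ we have $g''\ge-C$ by~\eqref{e.convex}. If $g$ vanishes at the left endpoint, this gives $g'\ge-C$. Otherwise that endpoint is~$-1$ and the support of~$p$ lies to the right of the component. Then \eqref{e.kernel} and~\eqref{e.frame} give
\[
g'(x)\ge\int\Big(\frac1{\pi|x-y|}-C\big|\log|x-y|\big|\Big)p(y)\di y-C\ge-C\,.
\]
The right endpoint gives $g'\le C$ in the same way.

$(b)$ We combine Rubio de Francia's iteration with the classical integrability of holomorphic functions with values in a sector. By~\eqref{e.frame}, $|Hp|\le\beta\mu p+f_0$ as measures on $(-1,1)$, where $f_0:=C(1+|w|)\mathbf 1_I$ is bounded in~$L^2$. Let $f_{j+1}:=|Hf_j|$ and $f:=\sum_j2^{-j}f_j$. Then $f\ge f_0$, $\|f\|_{L^2}\le C$, and $|Hf|\le2f$. The function
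\[
F(z):=\frac\ii\pi\int\frac{\mathrm d(p+f)(y)}{z-y}
\]
has positive real part in the upper half-plane. For some $\theta<\pi/2$ depending only on $\max\beta\mu$, the boundary values of $\arg F$ lie a.e.\ in $[-\theta,\theta]$ on~$I$. They lie in $[-\theta,\frac\pi2]$ on $(1,\infty)$, where $Hp\ge0$, and in $[-\frac\pi2,\theta]$ on $(-\infty,-1)$.

Fix $\eps>0$ with $(1+4\eps)\theta+3\pi\eps<\frac\pi2$ and set $Y:=F^{1+4\eps}(1-z^2)^{3\eps}$. The bounded harmonic function $\arg Y$ satisfies
\[
|\arg Y|\le\max\{(1+4\eps)\theta+3\pi\eps,\ \tfrac\pi2-\pi\eps\}<\tfrac\pi2
\]
a.e.\ on~$\R$, and hence everywhere. Thus $|Y|\le C\re Y$, and for $0<y<1$
\[
\int_{-2}^2|Y(x+\ii y)|\di x\le C\re Y(\ii+\ii y)\le C\,.
\]
Choose $\rho>1$ with $3\eps\rho<1+4\eps-\rho$. By H\"older's inequality, $F(\cdot+\ii y)$ is bounded in $L^\rho(-2,2)$. It dominates the Poisson integral of~$p$, so $(b)$ follows.

$(c)$ By $(a)$ and~$(b)$, the tractions are bounded in $L^\rho(I)$, which embeds compactly in~$H^{-1/2}$, and the traces are bounded in~$W^{1,\rho}$. The claim follows from~\eqref{e.eq}.
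\end{proof}

The next result is essentially due to Ballard and Iurlano~\cite{BI2}. We include a proof in our setting, based on the penalization of~\cite{EJ} and on a compactness argument of the type used in~\cite{BI2}, because we need the tractions to be functions.

\begin{proposition}\label{p.step}
Let $t\in[0,T]$ and let $\bar u\in V$ satisfy $\bar v\ge\psi$ on~$I$. Then there is an admissible state $(t,u)$ such that $qz=-\mu p|z|$ a.e., where $z:=w-\bar w$.
\end{proposition}

\begin{proof}
For $\eps>0$ consider~\eqref{e.eq} with $p_\eps=(g_\eps)_-/\eps$ and $q_\eps=-\mu p_\eps z_\eps(z_\eps^2+\eps^2)^{-1/2}$ on~$I$. These terms depend compactly and continuously on~$u_\eps$, and they give a non-positive contribution when tested with $u_\eps-\bar u$. Schaefer's theorem therefore provides solutions, bounded in~$V$ uniformly in~$\eps$. Along a subsequence, $u_\eps\rightharpoonup u$ and the tractions converge weakly in~$H^{-1/2}$ and as measures. Moreover, $\|(g_\eps)_-\|_{L^2}^2=-\eps\langle p_\eps,g_\eps\rangle\to0$. By Lemma~\ref{l.compact}$(a)$, $(g_\eps)_+\to g$ uniformly, so $g$ is non-negative and Lipschitz, and $pg=0$. By Lemma~\ref{l.compact}$(b)$, $(t,u)$ is admissible.

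The positive measures $\mu p_\eps\pm q_\eps$ have limits without atoms, so the primitives of~$q_\eps$ converge uniformly. Integrating~\eqref{e.frame}, we find that $g_\eps-g-L(p_\eps-p)\to0$ uniformly on~$I$. Since $p_\eps g_\eps\le0\le p_\eps g$,
\[
\limsup\,\langle p_\eps-p,L(p_\eps-p)\rangle=\limsup\,\langle p_\eps-p,g_\eps-g\rangle\le0\,.
\]
Thus $p_\eps\to p$ strongly in $H^{-1/2}$. It follows that the positive kernel of~$L$ is uniformly integrable with respect to $p_\eps\otimes p_\eps$, and hence with respect to $|q_\eps|\otimes|q_\eps|$. So $\langle q_\eps,Lq_\eps\rangle\to\langle q,Lq\rangle$, and $q_\eps\to q$ strongly. We conclude by passing to the limit in
$0\le\int(q_\eps z_\eps+\mu p_\eps|z_\eps|)\le\eps\int\mu p_\eps$.
\end{proof}

For every equilibrium $(t,u)$ and every $\tilde u\in V$ we have
\begin{equation}\label{e.taylor}
\E(t,\tilde u)-\E(t,u)=\tfrac12\|\tilde u-u\|^2+\langle q,\tilde w-w\rangle+\langle p,\tilde v-v\rangle\,.
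\end{equation}
Hence the energy released in one step satisfies
\begin{gather}
d_j:=\E(t_j,u_{j-1})-\E(t_j,u_j)\ge\tfrac12\|u_j-u_{j-1}\|^2+\int_I\mu p_j|z_j|\di x\,,\label{e.d}\\
\E(X_j)+d_j=\E(X_{j-1})-\langle\ell(t_j)-\ell(t_{j-1}),u_{j-1}\rangle\,.\label{e.balance}
\end{gather}
Summing~\eqref{e.balance}, we bound $\max_j\|u_j\|$ and $\sum_jd_j$ in terms of $\|u_0\|$ and~$\ell$ only. We fix an integer $M\ge\max\mu$ larger than the first bound, and we assume from now on that
\begin{equation}\label{e.hyp}
\psi\in\G_M\qquad\text{or}\qquad\text{the data are analytic.}
\end{equation}
A \emph{chain} is any finite sequence $X_0,\dots,X_n$ in~$\A_M$, with non-decreasing times, that satisfies~\eqref{e.scheme}. Formulas \eqref{e.d} and~\eqref{e.balance} hold for every chain.

For $X\in\A_M$ and $e\in\supp p$ we define the \emph{order}
\[
\nu(X,e):=\sup\Big\{n\in\{0,1,2,\dots\}:\int p(y)(y-e)^{-2n}\di y<\infty\Big\}\,.
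\]
We call $e$ \emph{singular} if $\nu(X,e)\ge1$, that is, if $\Theta[p](e)<\infty$. We denote by $\RR(X)$ the set of interior points of $\supp p$ that are not singular.

\begin{lemma}\label{l.finite}
Let $X\in\A_M$ with $p\neq0$.
\begin{itemize}
\item[$(a)$] The set $\{g>0\}$ is dense in $I\setminus\supp p$, and $\supp p$ is a finite union of intervals of positive length.
\item[$(b)$] The total order $|\nu|(X):=\sum_{e\in\supp p}\nu(X,e)$ is finite. In particular, $\supp p\setminus\RR(X)$ is finite.
\item[$(c)$] If $X_m\to X$ in~$\A_M$, and singular points of~$X_m$ of total order at least~$n$ converge to $e\in\supp p$, then $\nu(X,e)\ge n$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a family of $n$ nodes \emph{critical} if $\int p/\Pi<\infty$ and, at each node $e$ of multiplicity~$\nu$, the jet of~$g'$ is $c(x-e)^{2\nu-1}$ with $c\le0$. Then $\Lambda g'\le0$, and Lemma~\ref{l.pick} gives
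\begin{equation}\label{e.critical}
\frac1{2\pi}\int\frac p\Pi\di y\le K_n+\frac{\psi^{(2n)}(\xi)}{(2n-1)!}
\end{equation}
for some $\xi$ in the convex hull of the nodes. Call $e\in I$ \emph{flat} if~\eqref{e.critical} holds for every~$n$ with $\Pi=(y-e)^{2n}$ and $\xi=e$. By Fatou's lemma, the flat points form a closed set, and $e$ is flat if each of its neighborhoods contains critical families of every size. If $\psi\in\G_M$, there are no flat points. If the data are analytic, a flat point satisfies $\int p\,(y-e)^{-2n}\le C^n$ for all~$n$, so it does not belong to $\supp p$.

Suppose that $g$ vanishes on an open interval disjoint from $\supp p$. Its points are then flat, so we are in the analytic case. By~\eqref{e.kernel}, $g$ is analytic off $\supp p$, and so it vanishes on a whole component of $I\setminus\supp p$. An endpoint of this component belongs to $\supp p$ and is flat, a contradiction.

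Next, $g=0$ on $\supp p$. So each bounded component of $\R\setminus\supp p$ contains a local maximum point of~$g$, and distinct such points form critical families. Infinitely many components would accumulate at a flat point of $\supp p$. Since $p$ is a function, its support has no isolated points, and $(a)$ is proved.

By $(a)$, every $e\in\supp p$ is an endpoint of an interval on which $g=0$. Hence every jet of~$g'$ at~$e$ vanishes. A family of nodes in $\supp p$ is therefore critical whenever the multiplicity of each node~$e$ is at most $\nu(X,e)$. If $(b)$ failed, there would again be a flat point in $\supp p$. Finally, in the situation of~$(c)$, \eqref{e.critical} gives $\int p_m/(\Pi_m+\eps)\le C_n$ with $\Pi_m\to(y-e)^{2n}$. We let $m\to\infty$ and then $\eps\to0$.
\end{proof}

Inside the contact zone, the tangential strain is determined by the pressure up to a more regular term.

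\begin{lemma}\label{l.contact}
Let $J\Subset J'\subset I$ be open intervals. If $X\in\A_M$ and $g=0$ on~$J'$, then in~$J$
\begin{gather}
\beta w'=(1-\beta^2)p+b\,,\label{e.wp}\\
(1+\beta^2\mu^2)p=\beta^2\mu\sigma^\pm\mp\beta H\sigma^\pm+b^\pm\,,\label{e.ps}
\end{gather}
where $b$ and $b^\pm$ are bounded by~$C$ and their derivatives are bounded by $C(1+p)$. For two such states at the same time,
\begin{equation}\label{e.db}
\|b-\bar b\|_{L^2(J)}+\|(b-\bar b)'+(1-\beta^2)k(q-\bar q)\|_{L^2(J)}\le C\|u-\bar u\|\,.
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{e.frame} as $(w'-kv)+\ii(v'+kw)=(-H+\ii\beta)(q+\ii p)+r$. Multiply by a cut-off $\chi\in C_c^\infty(I_0)$ equal to~$1$ near~$I$, and apply $H+\ii\beta$. Near~$I$ this gives
\[
(1-\beta^2)p=H\big(\chi(v'+kw)\big)+\beta(w'-kv)+r\,,\qquad(1-\beta^2)q=H\big(\chi(w'-kv)\big)-\beta(v'+kw)+r\,.
\]
Since $v=\psi$ on~$J'$, all terms containing~$v$ are remainders on~$J$. Thus \eqref{e.wp} holds with
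\[
b=-kH(\chi w)+r\,,\qquad\text{and}\qquad(H(\chi w))'=(1-\beta^2)q+\beta kw+r\quad\text{in }J\,.
\]
As $\chi w$ and $H(\chi w)$ are bounded in~$W^{1,\rho}$, the bounds on~$b$ follow. The $L^2$ continuity of~$H$ gives~\eqref{e.db}.

In $J$ we now have $Hp=\beta q-kw+r$ and $\beta Hq=-p-b+r$. Insert these in $H\sigma^\pm=\mu Hp\pm Hq+r$ and use $q=\pm(\sigma^\pm-\mu p)$. This gives~\eqref{e.ps} with $b^\pm=-b\mp\beta\mu kw+r$.
\end{proof}

The next lemma shows that $\pm w''$ is large at points where slip occurs under small pressure.

\begin{lemma}\label{l.slip}
Let $\K\subset\A_M$ be compact and let $x_0\in\RR(X)$ for every $X\in\K$. Then there are an open interval $J\ni x_0$, a neighborhood $\UU$ of~$\K$ in~$\A_M$, and $c,C,\gamma>0$ such that every $X\in\UU$ has the following properties. First, $|w'|\le C(1+p)$ in~$J$. Second, if $\sigma^\pm=0$ a.e.\ on an open subinterval of~$J$, then on that subinterval $w\in W^{2,\infty}_{\rm loc}$ and, with $B:=1+\Theta[\sigma^\pm]$,
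\begin{equation}\label{e.slip}
\pm w''\ge cB-C(1+p)\,,\qquad p\ge cB^{-\gamma}\,.
\end{equation}
\end{lemma}

\begin{proof}
By a finite covering we may assume that $\K=\{\bar X\}$. We have $\Theta[\bar p](x_0)=\infty$. By lower semicontinuity and~\eqref{e.convex}, there is an open interval $J''\subset\supp\bar p$ around~$x_0$ such that $g''>0$ in $J''\setminus\supp p$ for all $X$ near~$\bar X$. No component of $\R\setminus\supp p$ is contained in~$J''$, since $g$ would be non-negative and strictly convex on it, and zero at its endpoints. Let $x_0\in J\Subset J'\Subset J''$. For $X$ near~$\bar X$, $\supp p$ meets both components of $J''\setminus J'$, and so it contains~$J'$. Hence Lemma~\ref{l.contact} applies in a neighborhood of~$\overline J$. In particular, $|w'|\le C(1+p)$ there.

We next bound the averages of~$p$ from below. Let $\vartheta_h$ be the standard even mollifier supported in $[-h,h]$. For $x\in J$ and small~$h$ put
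\[
m(h):=\int_{x-h}^{x+h}p\di y\,,\qquad Q(h):=\int\frac{p(y)}{\max\{|x-y|,h\}^2}\di y\,.
\]
Convolving $Hp=\beta q-kw+r$ with~$\vartheta_h'$ gives $(H\vartheta_h')*p\,(x)\ge-C(1+m(h)/h^2)$. On the other hand, $H\vartheta_h'\le C/h^2$ everywhere, and $H\vartheta_h'(s)=-\Theta[\vartheta_h](s)\le-1/(4\pi s^2)$ for $|s|>h$. Therefore
\[
Q(h)\le C_1\big(1+m(h)/h^2\big)
\]
for some $C_1\ge2$. As $\Theta[\bar p](x_0)=\infty$, we can fix a small~$h_0$ and shrink $J$ and~$\UU$ so that $Q(h_0)\ge2C_1$. Since $Q$ is non-increasing, for $h\le h_0$ we get $-hQ'(h)=2m(h)/h^2\ge Q(h)/C_1$. With $\delta:=1/C_1$ it follows that $Q(h)\ge ch^{-\delta}$, hence $m(h)\ge ch^{2-\delta}$, and so
\begin{equation}\label{e.lower}
\vartheta_h*p\,(x)\ge ch^{1-\delta}\,.
\end{equation}

Now let $\sigma:=\sigma^\pm$ vanish on an open subinterval of~$J$. There $H\sigma$ is smooth, with derivative $-\Theta[\sigma]$. By~\eqref{e.ps}, $p$ is locally bounded there, hence locally Lipschitz, and $\pm p'\ge c\,\Theta[\sigma]-C(1+p)$. Together with~\eqref{e.wp}, this gives the first inequality in~\eqref{e.slip}.

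For the second, we use the elementary bounds
\[
\vartheta_h(s)+\Big|H\vartheta_h(s)-\frac1{\pi s}\Big|\le\frac{Ch}{s^2}\,,\qquad|\vartheta_h*b^\pm-b^\pm|\le h\,\vartheta_h*|(b^\pm)'|\,.
\]
Convolve~\eqref{e.ps} with~$\vartheta_h$ and compare the result with~\eqref{e.ps} itself at a point~$x$ of the subinterval. We obtain
\[
\vartheta_h*p\,(x)\le Cp(x)+ChB(x)+Ch\,\vartheta_h*p\,(x)\,.
\]
For small~$h$ the last term is absorbed, and \eqref{e.lower} gives $ch^{1-\delta}\le p(x)+hB(x)$. Taking for $h$ a small fixed multiple of $B(x)^{-1/\delta}$, we conclude with $\gamma=(1-\delta)/\delta$.
\end{proof}

We can now estimate the length of a chain. By~\eqref{e.scheme}, $\sigma_j^\pm=0$ a.e.\ on the relatively open set $\{\pm z_j>0\}$. On this set we put $B_j:=1+\Theta[\sigma_j^\pm]$.

\begin{proposition}\label{p.length}
Let $J$ and $\UU$ be as in Lemma~\ref{l.slip}, and let $J_0\Subset J$ be an interval. There is $C$ such that, for every chain with $X_1,\dots,X_n\in\UU$ and with $D:=\sum_jd_j$,
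\begin{gather}
\sum_{j=1}^n\int_{J_0}B_j^{1/3}|z_j|\di x\le C(1+D)\,,\label{e.length}\\
\sum_{j=1}^n\int_{J_0}|z_j|\di x\le CA^{-1/3}(1+D)+CA^\gamma D\qquad\text{for every }A\ge1\,.\label{e.length2}
\end{gather}
\end{proposition}

\begin{proof}
Let $\Xi(\xi):=\int_0^\xi\arctan s\di s$. Choose $\chi\in C_c^\infty(J;[0,1])$ equal to~$1$ on~$J_0$ and an integer $l\ge3\gamma+1$, and set
\[
W_j:=\int\chi^l\,\Xi(w_j')\di x\,.
\]
Then $0\le W_j\le C$ by Lemma~\ref{l.compact}. By convexity, $W_j-W_{j-1}\le\int\chi^l\,\Xi'(w_j')z_j'$, and $z_j'=0$ a.e.\ on $\{z_j=0\}$. We integrate by parts on compact intervals exhausting each component of $J\cap\{z_j\neq0\}$. The boundary terms tend to zero, because $\Xi'$ is bounded and $\chi^lz_j$ is continuous and vanishes at the endpoints. By~\eqref{e.slip}, $w_j''z_j\ge(cB_j-C-Cp_j)|z_j|$. Using $0<\Xi''\le1$ and~\eqref{e.d}, we find
\[
c\int\chi^l\,\Xi''(w_j')B_j|z_j|\di x\le W_{j-1}-W_j+C\int\chi^{l-1}|z_j|\di x+Cd_j\,.
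\]
Young's inequality gives $B_j^{1/3}\le\Xi''(w_j')B_j+\Xi''(w_j')^{-1/2}$, and $\Xi''(w_j')^{-1/2}\le1+|w_j'|\le C(1+p_j)$. Hence
\begin{equation}\label{e.absorb}
c\int\chi^lB_j^{1/3}|z_j|\di x\le W_{j-1}-W_j+C\int\chi^{l-1}|z_j|\di x+Cd_j\,.
\end{equation}
Fix $\eps>0$. Where $\chi B_j^{1/3}\ge1/\eps$ we have $\chi^{l-1}\le\eps\chi^lB_j^{1/3}$. Elsewhere in $J\cap\{z_j\ne0\}$ we have $\chi^{l-1}\le C_\eps B_j^{-\gamma}\le C_\eps p_j$ by~\eqref{e.slip}. For small~$\eps$, the integral on the right of~\eqref{e.absorb} is thus absorbed by the left-hand side and by~$Cd_j$. Summing over~$j$ proves~\eqref{e.length}. Finally, \eqref{e.slip} implies $1\le A^{-1/3}B_j^{1/3}+CA^\gamma p_j$ on $J\cap\{z_j\ne0\}$, which gives~\eqref{e.length2}.
\end{proof}

\section{Motions without dissipation and quasistatic evolutions}\label{s.evolution}

Proposition~\ref{p.length} gives no information near the endpoints and the singular points of $\supp p$, and these points can move. To control them we study limits of chains with vanishing dissipation.

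\begin{definition}
A compact set $\K\subset\A_M$ is \emph{neutral} if it is the Hausdorff limit of a sequence of chains along which $t_n-t_0+\sum_jd_j\to0$.
\end{definition}

\begin{lemma}\label{l.neutral}
Let $\K$ be neutral.
\begin{itemize}
\item[$(a)$] $\K$ is connected, and $t$ and $\E$ are constant on~$\K$.
\item[$(b)$] If $x\in\RR(X)$ for every $X\in\K$, then $u(x)$ is the same for all $X\in\K$.
\item[$(c)$] If $\bar X\in\K$, $f\in C(\K)$, and $f(\bar X)<c<\max_\K f$, then there is a neutral set $\K'\subset\K$ with $\bar X\in\K'$ and $\max_{\K'}f=c$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{e.d}, the steps of the chains tend to zero uniformly, so $\K$ is connected. The rest of $(a)$ follows from~\eqref{e.balance} and the absolute continuity of~$\ell$.

In $(b)$, we have $v(x)=\psi(x)$ on~$\K$. By~\eqref{e.length2}, the total slip of the chains tends to zero in~$L^1$ on a neighborhood of~$x$. So the continuous function~$w$ is the same near~$x$ for all states of~$\K$.

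For $(c)$, extend $f$ continuously to~$\A_M$. In each chain choose two states, converging to~$\bar X$ and to a maximum point of $f|_\K$, respectively. Go from the first towards the second, forwards or backwards, and stop as soon as $f\ge c$. The states visited form a subchain, and any Hausdorff limit of these subchains has the required properties.
\end{proof}

\begin{proposition}\label{p.rigid}
Every neutral set consists of a single point.
\end{proposition}

\begin{proof}
Assume by contradiction that a neutral set~$\K$ has more than one point.

\emph{Step 1: choice of a reference state.} At most one state of~$\K$ has $p=0$, and we work in the open set of the others. Let $X_m\to X$. By Lemma~\ref{l.finite}$(a)$, arbitrarily close to each endpoint of a component of $\supp p$, other than~$\pm1$, there are points outside $\supp p$ with $g>0$. Any such point is outside $\supp p_m$ for large~$m$. Moreover, every open interval meeting $\supp p$ meets $\supp p_m$ for large~$m$. Hence the number of components of the support is lower semicontinuous, and their endpoints converge if this number is the same for $X_m$ and~$X$. By Baire's theorem, the number is bounded on a nonempty open subset of~$\K$. It is constant on the open subset where it is largest.

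On this set $|\nu|$ is upper semicontinuous, by Lemma~\ref{l.finite}$(c)$. We restrict ourselves to the open subset where it is smallest. There no order can be lost in the limit, so by Lemma~\ref{l.finite}$(c)$ again the singular set depends continuously on~$X$. Thus
\[
E(X):=\{-1,1\}\cup\big(\supp p\setminus\RR(X)\big)
\]
is continuous in the Hausdorff distance and has bounded cardinality. Let $\bar X$ be a state at which this cardinality is largest, and let $e_1<\dots<e_n$ be the points of~$E(\bar X)$.

For $X\in\K$ near~$\bar X$ we then have $E(X)=\{e_1(X),\dots,e_n(X)\}$, where the functions $e_j(\cdot)$ are continuous, $e_1(X)=-1$, and $e_n(X)=1$. Each interval $(e_j(X),e_{j+1}(X))$ is either contained in~$\RR(X)$ or disjoint from $\supp p$, and the alternative does not depend on~$X$.

For small $\eta>0$, Lemma~\ref{l.neutral}$(c)$ gives a neutral set $\K_\eta\ni\bar X$ with $\max_{\K_\eta}\|u-\bar u\|=\eta$. The sets $Z_j:=e_j(\K_\eta)$ are compact intervals, and their total length $\eps(\eta)$ tends to zero with~$\eta$. We fix $\varrho<\frac14\min_j(e_{j+1}-e_j)$ and take $\eta$ so small that $\eps(\eta)<\varrho/4$. By Lemma~\ref{l.neutral}$(b)$,
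\begin{equation}\label{e.stuck}
u=\bar u\quad\text{on }\supp\bar p\setminus\textstyle\bigcup_jZ_j\qquad\text{for every }X\in\K_\eta\,.
\end{equation}
We claim that, with $C$ independent of~$\eta$,
\begin{equation}\label{e.morrey}
\int_J\bar p\di x\le C\eta|J|^{1/2}\qquad\text{for every interval }J\subset\textstyle\bigcup_jZ_j\,.
\end{equation}
Let $Z=Z_j$ have positive length and write $e=e_j$, so that $e\ne\pm1$. We prove the claim on the part of~$Z$ to the left of~$e$; the other part is symmetric. We may assume that $(e_{j-1},e)\subset\RR(\bar X)$, since otherwise $\bar p=0$ there. Let $\min Z<x<e$. Apply Lemma~\ref{l.neutral}$(c)$ to~$\K_\eta$ with $f=-e_j(\cdot)$ and $c=-x$, and then Lemma~\ref{l.neutral}$(b)$. We obtain a state $X\in\K_\eta$, depending on~$x$, such that
\begin{equation}\label{e.record}
e_j(X)=x\,,\qquad u=\bar u\quad\text{on }(e-\varrho,x)\,.
\end{equation}

\emph{Step 2: the case of contact on both sides of~$e$.} Here Lemma~\ref{l.contact} applies on $(e-\varrho,e+\varrho)$ to all states of~$\K_\eta$, and $x$ is a singular point of~$X$. By~\eqref{e.stuck}, $w-\bar w$ vanishes at the endpoints of~$Z$. So \eqref{e.wp} and~\eqref{e.db} give $|\int_Z(p-\bar p)|\le C\eta$, and hence $\int_Z|q-\bar q|\le C\eta+C\int_Z\bar p$. Estimating the mean and the oscillation of $b-\bar b$ on~$Z$ by~\eqref{e.db}, we get
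\[
\sup_Z|b-\bar b|\le C\eta|Z|^{-1/2}+C\int_Z\bar p\di y\,.
\]
By \eqref{e.record} and~\eqref{e.wp}, $(1-\beta^2)(\bar p-p)=b-\bar b$ on $(e-\varrho,x)$. Since $\Theta[p](x)<\infty$, the averages of~$p$ on $(x-h,x)$ tend to zero. If $x$ is a Lebesgue point of~$\bar p$, it follows that
\[
\bar p(x)\le C\eta|Z|^{-1/2}+C\int_Z\bar p\di y\,.
\]
The same bound holds a.e.\ on the part of~$Z$ to the right of~$e$. For small~$\eta$ the last term can be absorbed, so $\bar p\le C\eta|Z|^{-1/2}$ a.e.\ in~$Z$. This implies~\eqref{e.morrey}.

\emph{Step 3: the case where $e$ is an endpoint of $\supp\bar p$.} Now $\tau=0$ on $(x,e+2\varrho)$. By Lemma~\ref{l.compact}$(a)$ and~\eqref{e.frame}, $Hp$ is bounded on $(x,e+\varrho)$. Approaching~$x$ from the right, we find by monotone convergence that $\int p(y)|x-y|^{-1}\di y<\infty$. We may also assume that $\int\bar p(y)|x-y|^{-1/2}\di y<\infty$, which holds for a.e.~$x$.

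We express the absence of a stress singularity at~$x$ by means of a weight function, as in fracture mechanics~\cite{Bue}. With $r,\bar r$ as in~\eqref{e.rep}, set
\[
\Psi(z):=\frac1\pi\int\frac{(\tau-\bar\tau)(y)}{z-y}\di y-(r-\bar r)(\re z)\,,\qquad Y(z):=(z-x)^\alpha\,\Psi(z)\,,\qquad\alpha:=-\frac12-\frac{\ii\log\kappa}{2\pi}\,,
\]
using the principal branch. Here bars refer to the state~$\bar X$. The boundary values of the Cauchy integral from above and below are $(H\mp\ii)(\tau-\bar\tau)$. By \eqref{e.rep} and~\eqref{e.record},
\[
(1+\beta)\Psi_++(1-\beta)\Psi_-=-2(u-\bar u)'=0\qquad\text{on }(e-\varrho,x)\,.
\]
Since $\exp(2\pi\ii\alpha)=-\kappa$, the function $Y$ has no jump across this interval. In the punctured disk $B_\varrho(e)\setminus\{x\}$ we therefore have
\[
\partial_{\overline z}Y=-(z-x)^\alpha\,\bar\tau\,\mathcal H^1|_{(x,e)}-\tfrac12(z-x)^\alpha(r-\bar r)'(\re z)\,.
\]

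We test this identity with $\chi-\chi_h$. Here $\chi\in C_c^\infty(B_\varrho(e))$ equals~$1$ on $B_{\varrho/2}(e)$, and $\chi_h$ is a standard cut-off between $B_{h/2}(x)$ and~$B_h(x)$. The Cauchy integral maps distributions in~$H^{-1/2}$ supported in~$I$ boundedly into $L^2_{\rm loc}(\mathbb C)$. So the terms containing $\nabla\chi$ or $(r-\bar r)'$ are bounded by~$C\eta$. The term containing~$\nabla\chi_h$ is bounded by
\[
Ch^{-3/2}\int_{B_h(x)}|\Psi|\le Ch^{1/2}\Big(1+\int\frac{p(y)+\bar p(y)}{h+|x-y|}\di y\Big)\,,
\]
which tends to zero by dominated convergence. We conclude that
\[
F(x):=\int_x^e\bar\tau(y)(y-x)^\alpha\di y\qquad\text{satisfies}\qquad|F|\le C\eta\quad\text{a.e.\ in }(\min Z,e)\,.
\]
This bound involves only the state~$\bar X$. By Fubini's theorem and Euler's beta integral,
\[
\int_s^eF(x)(x-s)^{-1-\alpha}\di x=-\frac{\pi}{\sin\pi\alpha}\int_s^e\bar\tau\di y\qquad\text{for }\min Z\le s\le e\,.
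\]
By scaling, $\int_\R|(x-s)_+^{-1-\alpha}-(x-s')_+^{-1-\alpha}|\di x=C|s-s'|^{1/2}$. Hence $|\int_J\bar\tau|\le C\eta|J|^{1/2}$ for all intervals $J\subset(\min Z,e)$. For small~$\eta$ we have $\im(\exp(-\ii\varphi(e))\bar\tau)\ge\bar p/2$ on~$Z$, and \eqref{e.morrey} follows.

\emph{Step 4: conclusion.} Let $f:=\bar p\,\mathbf 1_{\bigcup Z_j}$. By~\eqref{e.morrey}, $\int f\le C\eta\,\eps(\eta)^{1/2}$ and, for $x\in I$,
\[
Lf(x)=\frac1\pi\int_0^4\Big(\int_{x-h}^{x+h}f\di y\Big)\frac{\mathrm dh}h\le C\eta\,.
\]
Thus $\|f\|_{H^{-1/2}}\le C\eta\,\eps(\eta)^{1/4}$. Choose $X\in\K_\eta$ with $\|u-\bar u\|=\eta$. Since $\E(X)=\E(\bar X)$, \eqref{e.taylor} and~\eqref{e.stuck} give
\[
\tfrac12\eta^2=-\int_I\big(\bar q(w-\bar w)+\bar p(v-\bar v)\big)\di x\le C\int_If\,|u-\bar u|\di x\le C\eta^2\eps(\eta)^{1/4}\,.
\]
This is false for small~$\eta$.
\end{proof}

We return to the discrete solutions $X_j^N$ of~\eqref{e.scheme}, and parametrize them by time plus released energy:
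\[
s_j^N:=t_j^N+d_1^N+\dots+d_j^N\,,\qquad X^N(s):=X_j^N\quad\text{for }s_j^N\le s<s_{j+1}^N\,,
\]
with $X^N(s):=X_N^N$ for $s\ge s_N^N$.

\begin{theorem}\label{t.main}
Let $\mu\in C^\infty(I)$ be positive, let $(0,u_0)$ be admissible, and assume~\eqref{e.hyp}. Then, for any choice of the discrete solutions, there are a subsequence and a parametrized quasistatic evolution $X\colon[0,S]\to[0,T]\times V$ starting from~$u_0$ such that $s_N^N\to S$ and $X^N(s)\to X(s)$ strongly for all but countably many~$s$. For every~$s$, the pressure $p(s)$ belongs to~$L^\rho$ and its support is a finite union of intervals.
\end{theorem}

\begin{proof}
For every $\eps>0$ there is $\delta>0$ such that $|s_i^N-s_j^N|\le\delta$ implies $\|u_i^N-u_j^N\|\le\eps$. Otherwise the compactness of~$\A_M$ would yield a neutral set with two points, against Proposition~\ref{p.rigid}. Hence the maps $s_j^N\mapsto X_j^N$ have a common concave modulus of continuity, and their piecewise affine interpolants, extended as constants, are equicontinuous. They take values in the closed convex hull of~$\A_M$, which is compact. Along a subsequence they converge uniformly to a continuous map $(t,\hat u)$, and the bounded sets $\{s_0^N,\dots,s_N^N\}$ converge in the Hausdorff distance to a compact set $\Sigma\ni0$. We define
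\[
S:=\max\Sigma\,,\qquad u(s):=\hat u\big(\max(\Sigma\cap[0,s])\big)\,,\qquad X:=(t,u)\,.
\]
Then $t$ is $1$-Lipschitz, property $(a)$ of Definition~\ref{d.evolution} holds, and
\begin{equation}\label{e.conv}
X^N_{j_N}\to X(s)\qquad\text{whenever }s^N_{j_N}\to s\,.
\end{equation}

Each component $(s_-,s_+)$ of $[0,S]\setminus\Sigma$ is a limit of intervals $(s_{j-1}^N,s_j^N)$. So $t$ is constant on it, and by Lemma~\ref{l.compact}$(c)$ the relation~\eqref{e.scheme} passes to the limit between $X(s_-)$ and~$X(s_+)$. The points~$s_+$ are the only possible jumps of~$u$, and $X^N(s)\to X(s)$ at all other points. This proves $(b)$, $(d)$, and the convergence. The properties of~$p(s)$ follow from Lemmas~\ref{l.compact} and~\ref{l.finite}.

The step functions equal to $u_{j-1}^N$ on $[t_{j-1}^N,t_j^N)$ converge to $\mathsf u(\theta)$ whenever $t^{-1}(\theta)$ is a single point, and hence for a.e.~$\theta$. Summing~\eqref{e.balance} and using dominated convergence, we obtain~$(e)$.

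It remains to prove~$(c)$. Let $s_0\in\Sigma\cap(0,S)$ and $x_0\in\RR(X(s_0))$. Take $\UU$ and an open interval $J_0\ni x_0$ as in Proposition~\ref{p.length}, with $\K=\{X(s_0)\}$. There is a small $h>0$ such that, for large~$N$, $X_j^N\in\UU$ whenever $|s_j^N-s_0|<h$. On the rectangle $P:=(s_0-h,s_0+h)\times J_0$ we have
\[
\partial_sw^N=\mathfrak m_N^+-\mathfrak m_N^-\,,\qquad\mathfrak m_N^\pm:=\sum_j\delta_{s_j^N}\otimes(z_j^N)_\pm\di x\,.
\]
By~\eqref{e.length}, these measures are bounded on~$P$. Let $\mathfrak m^\pm$ be weak$^*$ limits along a further subsequence. Then $\partial_sw=\mathfrak m^+-\mathfrak m^-$ in~$P$, so $(\partial_sw)_\pm\le\mathfrak m^\pm$. The function $(X,x)\mapsto\Theta[\sigma^\pm](x)$ is lower semicontinuous on $\A_M\times I$. Hence \eqref{e.length} and~\eqref{e.conv} give
\[
\int_P\Theta[\sigma^\pm(s)](x)^{1/3}\di\mathfrak m^\pm(s,x)<\infty\,.
\]
At every point where the integrand is finite, \eqref{e.coulomb} holds. We take for $\OO$ the union of all these rectangles and of $((0,S)\setminus\Sigma)\times(-1,1)$, where $\partial_sw=0$. By Lemma~\ref{l.finite}$(b)$, this set has the required property.
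\end{proof}

We conclude by showing that the first alternative in~\eqref{e.hyp} is generic.

\begin{theorem}\label{t.generic}
Each set $\G_M$ is open and dense in~$C^\infty(I)$. Consequently, given the body and the load, for every obstacle in the residual set $\bigcap_{M\in\mathbb N}\G_M$ a parametrized quasistatic evolution exists for every smooth friction coefficient $\mu>0$ and every admissible initial state.
\end{theorem}

\begin{proof}
By compactness of~$I$, finitely many values of~$n$ suffice in~\eqref{e.G} for a given~$\psi$. So $\G_M$ is open.

For density, fix $\psi\in C^\infty(I)$ and an integer $l\ge1$, and set
\[
\psi_A(x):=\psi(x)+A^{-l}(\cos Ax+\cos2Ax)\,,\qquad f_n(\theta):=\cos\theta+4^n\cos2\theta\,.
\]
Then $\psi_A\to\psi$ in $C^{l-1}$ as $A\to\infty$, and $\psi_A^{(2n)}(x)=\psi^{(2n)}(x)+(-1)^nA^{2n-l}f_n(Ax)$. For each~$\theta$, the sequence $n\mapsto f_n(\theta)$ is either strictly monotone or a nonzero constant. So two consecutive terms among $f_l(\theta),\dots,f_{l+3}(\theta)$ are nonzero and have the same sign. By continuity and periodicity, there is $c>0$ such that
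\[
\min_{l\le n\le l+3}(-1)^nf_n(\theta)\le-c\qquad\text{for every }\theta\,.
\]
Since the constants~$K_n$ do not depend on the obstacle, $\psi_A\in\G_M$ for large~$A$. As $l$ is arbitrary, $\G_M$ is dense. The last assertion follows from Theorem~\ref{t.main}.
\end{proof}

\end{document}
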